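\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\hoh}{\widehat{\mathcal{O}}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On the symmetries of rigid singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a rigid isolated Cohen--Macaulay singularity need not be quasi-homogeneous. In every dimension $n\ge 3$ we construct infinitely many rigid isolated Gorenstein singularities with torsion-free automorphism group. No reductive group acts non-trivially on them. We also construct rigid isolated singularities without $\GG_m$-action which are log terminal (for $n\ge3$), Gorenstein canonical (for $n\ge4$) and Gorenstein terminal (for even $n\ge10$).
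\end{abstract}

\maketitle

\section{Introduction}

Does a singularity that cannot be deformed have to be symmetric? A complex singularity $Y$ is \emph{rigid} if its space $T^1_Y$ of first order deformations is zero. The standard examples are cones over Segre varieties (Thom, Grauert and Kerner \cite{GK}), other cones \cite{Sch2}, and isolated quotient singularities of dimension at least three (Schlessinger \cite{Sch1}). Each of them is quasi-homogeneous, that is, it is the germ at the vertex of the spectrum of a positively graded ring.

Rigidity alone does not force a grading. Freitag and Kiehl \cite{FK} proved that the cusps of Hilbert modular varieties of dimension at least three are rigid, and these are not quasi-homogeneous. However, they have depth two. We are concerned with the Cohen--Macaulay case.

\begin{question}\label{question}
Is every rigid isolated Cohen--Macaulay singularity quasi-homogeneous? Does it at least carry a non-trivial action of $\GG_m$? Is this so if the singularity is Gorenstein, or log terminal?
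\end{question}

We have not seen the question stated in print, and we know of no earlier counterexample to any of its parts. We answer all of them in the negative. The first theorem shows that even finite symmetries can be absent.

\begin{theorem}\label{thm1}
For every $n\ge3$ there are infinitely many pairwise non-isomorphic $n$-dimensional isolated singularities $Y$ such that
\begin{enumerate}[\upshape (i)]
\item $Y$ is Gorenstein and log canonical;
\item $T^1_Y=0$;
\item the group of $\CC$-algebra automorphisms of $\hoh_Y$ is torsion-free.
\end{enumerate}
In particular, every action of a reductive group on $Y$ is trivial.
\end{theorem}

The examples are explicit. They are the quotients of the hypersurfaces
\[
x_1^{a_1}+\cdots+x_{n+1}^{a_{n+1}}+x_1\cdots x_{n+1}=0,
\]
with large pairwise coprime exponents, by their full groups of diagonal symmetries. The second theorem treats milder singularities.

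\begin{theorem}\label{thm2}
For every $n\ge3$ there is an $n$-dimensional isolated singularity $Y$ with $T^1_Y=0$ which admits no non-trivial $\GG_m$-action and which is
\begin{enumerate}[\upshape (i)]
\item log terminal;
\item Gorenstein and canonical if $n\ge4$;
\item terminal if $n\ge10$ is even.
\end{enumerate}
\end{theorem}

For instance, in dimension four one may take the quotient of
\[
x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^2x_1+x_1x_2x_3x_4x_5=0
\]
by a cyclic group of order $22$.

The construction is easiest to describe in terms of group actions on deformation spaces. By Pinkham \cite{P1}, the grading of a quasi-homogeneous singularity $Y_0$ induces a $\GG_m$-action on its miniversal deformation. Suppose that the base is a line with non-zero weight. Then the base has an open orbit, the fibers over this orbit have no moduli, and only a finite subgroup of $\GG_m$ acts on them. In Theorem \ref{thm2} we reach this situation by dividing a hypersurface by a finite group which fixes exactly one of its deformations. Schlessinger's method \cite{Sch1} shows that the quotient acquires no new deformations. What remains is to find suitable groups and to exclude hidden symmetries.

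\begin{remark}
The bound $n\ge3$ is sharp for normal singularities, since it was recently proved that no normal surface singularity is rigid \cite[Theorem 1.1]{NS}. That result is one part of a conjecture recorded in \cite[Conjecture 2.3]{G}, whose other parts concern fat points and reduced curves. Our method requires depth at least three, and we do not settle those parts.
\end{remark}

\section{Background}

We work over $\CC$. A singularity is the germ of an algebraic variety at a point, and $\hoh_Y$ denotes its complete local ring. An action of an algebraic group on $Y$ means an action on $\hoh_Y$ by $\CC$-algebra automorphisms which is algebraic modulo each power of the maximal ideal. Algebraic and analytic actions fixing the point give actions in this sense.

Throughout, $n\ge3$ and $N=n+1$. We put $P=\CC[[x_1,\dots,x_N]]$, with maximal ideal $\fm$, and we write $J(f)\subset P$ for the ideal generated by the partial derivatives of $f$. If $H\subset\GL_N$ is a subgroup and $\chi$ is a character of $H$, then a function $F$ \emph{has character $\chi$} if $F(hx)=\chi(h)F(x)$ for all $h\in H$. A subscript $\chi$ denotes the subspace of such elements.

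\begin{defn}
An \emph{admissible pair} $(f,H)$ consists of a polynomial $f\in\fm^3$ and a finite group $H\subset \GL_N$ of diagonal matrices such that
\begin{enumerate}[\upshape (a)]
\item $X=\{f=0\}\subset\CC^N$ has an isolated singularity at $0$;
\item $f$ has some character $\chi$;
\item $H$ acts freely on $X\smallsetminus\{0\}$.
\end{enumerate}
The \emph{associated singularity} is the germ of $Y=X/H$ at the image of $0$.
\end{defn}

\subsection{Deformations of quotients}

The following proposition is an instance of the argument of \cite{Sch1}. We recall the proof.

\begin{prop}\label{quotient}
Let $(f,H)$ be admissible. The associated singularity $Y$ is normal, Cohen--Macaulay and smooth away from the origin, and
\[
T^1_Y\cong\bigl(P/(f,J(f))\bigr)_\chi .
\]
If $\chi=\det$, then $Y$ is Gorenstein.
\end{prop}

\begin{proof}
The local ring of $X$ at $0$ is normal and Cohen--Macaulay, hence so is its ring of invariants. Let $U_X$ and $U_Y$ be the two punctured spectra. By (c), the map $U_X\to U_Y$ is an \'etale $H$-torsor. In particular $U_Y$ is regular.

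Let $R=S/I$ be the local ring of any isolated singularity of depth at least three, where $S$ is the local ring of $\CC^e$ at $0$. On its punctured spectrum $U$ we have the exact sequence
\[
0\to\Theta_U\to\oh_U^{\,e}\to\mathcal N_U\to0
\]
of tangent and normal bundles. The depth hypothesis gives $H^0(U,\oh_U)=R$, $H^0(U,\mathcal N_U)=\Hom(I/I^2,R)$ and $H^1(U,\oh_U)=0$. Therefore
\[
T^1_R=\operatorname{coker}\bigl(R^e\to\Hom(I/I^2,R)\bigr)\cong H^1(U,\Theta_U).
\]
This applies to both $X$ and $Y$, and for $X$ it is $H$-equivariant. Taking $H$-invariants is exact, so
\[
T^1_Y\cong H^1(U_Y,\Theta)\cong H^1(U_X,\Theta)^H\cong (T^1_X)^H .
\]
The normal vector field $f\mapsto g$ is invariant exactly when $g$ has the same character as $f$. This proves the formula.

Finally, $\omega_Y=(\omega_X)^H$, and $\omega_X$ is generated by the residue of $dx_1\wedge\dots\wedge dx_N/f$. If $\chi=\det$, this generator is invariant, and so $\omega_Y$ is free.
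\end{proof}

\begin{lem}\label{lift}
Let $(f,H)$ be admissible. The punctured spectrum of $\hoh_Y$ has \'etale fundamental group $H$. Every automorphism of $\hoh_Y$ lifts to $\hoh_X$, and any two lifts differ by an element of $H$.
\end{lem}

\begin{proof}
By Grothendieck's purity theorem \cite[X, 3.4]{SGA2}, the punctured spectrum of a complete local complete intersection of dimension at least three with residue field $\CC$ is simply connected. The punctured spectrum of $\hoh_X$ is therefore the universal cover of that of $\hoh_Y$, with deck group $H$. Automorphisms lift to the universal cover, whose ring of global functions is $\hoh_X$.
\end{proof}

In particular $Y$ is singular whenever $H$ is non-trivial.

\subsection{Discrepancies}

Let $(f,H)$ be admissible and put
\[
\Lambda=\{v\in\QQ^N : \diag(e^{2\pi i v_1},\dots,e^{2\pi i v_N})\in H\}.
\]
For $v\in\RR_{\ge0}^N$ write $|v|=\sum v_i$, and let $v(f)$ be the minimum of $\sum v_ie_i$ over the monomials $x^e$ of $f$. Set $a(v)=|v|-v(f)$. We use the usual toric computation of discrepancies (see \cite{Kh} and \cite[\S4]{R}) in the following form.

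\begin{lem}\label{discrepancy}
Suppose that the exponent vectors of the monomials of $f$ are affinely independent, and that $a\ge0$ on $\RR_{\ge0}^N$. For every divisor $E$ over $Y$ centered at the origin, there is $v\in\Lambda\cap\RR_{>0}^N$ such that the log discrepancy of $E$ is at least $a(v)$.
\end{lem}

\begin{proof}
By (c), the group $H$ contains no reflections. The quotient $Z=\CC^N/H$ is the toric variety of the positive orthant with respect to $\Lambda$. Choose a toric resolution $\rho:\widetilde Z\to Z$ such that $v\mapsto v(f)$ is linear on each cone of the fan and $\rho^{-1}(0)$ is a divisor. Let $D_v$ be the toric divisors of $\widetilde Z$, indexed by primitive vectors. Then $\rho^{-1}(0)$ is the union of the $D_v$ with $v\in\RR_{>0}^N$.

Let $\widetilde Y$ be the strict transform of $Y$. On each torus orbit it is cut out, up to a monomial factor, by the sum $g$ of some of the terms of $f$. By affine independence, each of these terms is a linear combination of $g$ and the $x_i\partial g/\partial x_i$. So $g$ has no singular zero on the torus. Hence $\widetilde Y$ meets all orbits transversally, and $\widetilde Y+\sum D_v$ has simple normal crossings.

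We have $K_{\widetilde Z}=-\sum D_v$, $\rho^*K_Z=-\sum|v|D_v$ and $\rho^*Y=\widetilde Y+\sum v(f)D_v$. Therefore
\[
K_{\widetilde Z}+\widetilde Y+\sum D_v=\rho^*(K_Z+Y)+\sum a(v)D_v .
\]
Since $Y\smallsetminus\{0\}$ lies in the smooth locus of $Z$, adjunction near the origin gives
\[
K_{\widetilde Y}+D=\rho^*K_Y+\sum a(v)D_v|_{\widetilde Y},\qquad D=\sum D_v|_{\widetilde Y}.
\]
The pair $(\widetilde Y,D)$ is log canonical, so the log discrepancy of $E$ over $Y$ is at least $\sum a(v)\ord_E(D_v|_{\widetilde Y})$. Every term of this sum is non-negative, and the center of $E$ lies in some $D_v$ with $v\in\RR_{>0}^N$.
\end{proof}

\section{Rigid singularities without symmetry}

\subsection{Setup}

Choose pairwise coprime integers $a_1,\dots,a_N\ge2N$ and put
\[
d=a_1\cdots a_N,\qquad w_i=d/a_i,\qquad p=d-\sum_i w_i .
\]
The $a_i$ are distinct, so $\sum 1/a_i<1/2$ and $p>d/2$. Since $p\equiv-w_j\pmod{a_j}$ for every $j$, the integer $p$ is coprime to $d$. Let
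\[
f=x_1^{a_1}+\dots+x_N^{a_N}+x_1\cdots x_N,\qquad
H=\{\diag(\zeta^{w_1},\dots,\zeta^{w_N}) : \zeta^p=1\}.
\]
Each $w_i$ is coprime to $p$. Hence $H\cong\mu_p$, and $H$ acts freely on $\CC^N\smallsetminus\{0\}$. Every monomial of $f$ has the character $\chi(\zeta)=\zeta^d=\zeta^{\sum w_i}$, so $\chi=\det$. The identities
\[
x_i\frac{\partial f}{\partial x_i}=a_ix_i^{a_i}+x_1\cdots x_N,\qquad
f-\sum_i\frac{x_i}{a_i}\frac{\partial f}{\partial x_i}=\frac pd\,x_1\cdots x_N
\]
show that
\begin{equation}\label{tjurina}
x_1^{a_1},\ \dots,\ x_N^{a_N},\ x_1\cdots x_N\in(f,J(f)).
\end{equation}
Thus the singularity of $X$ at $0$ is isolated, and $(f,H)$ is admissible.

\begin{remark}
With three variables these equations define the hypersurface cusps of dimension two, whose finite automorphism groups and quotients were studied by Pinkham \cite{P2}. Proposition \ref{quotient} does not apply in that dimension.
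\end{remark}

\subsection{Invariant deformations}

\begin{lem}\label{cusprigid}
We have $\bigl(P/(f,J(f))\bigr)_\chi=0$.
\end{lem}

\begin{proof}
By \eqref{tjurina}, it suffices to show that no monomial $x^e$ of character $\chi$ has $e_i<a_i$ for all $i$ and $e_j=0$ for some $j$. For such a monomial,
\[
\sum_i e_iw_i=d+mp\quad\text{with } m\in\ZZ,\qquad 0\le\sum_i e_iw_i<(N-1)d .
\]
As $p>d/2$, this gives $-2<m<2(N-2)$. Reducing the equation modulo $a_j$ gives $a_j\mid mp$, and hence $a_j\mid m$. Since $a_j\ge2N$, we get $m=0$. Now reduction modulo $a_i$ gives $a_i\mid e_i$ for every $i$. So $e=0$, which contradicts $\sum e_iw_i=d$.
\end{proof}

\subsection{Automorphisms of finite order}

\begin{lem}\label{diagonal}
If $\lambda_1,\dots,\lambda_N\in\CC^*$ satisfy $\lambda_i^{a_i}=\lambda_1\cdots\lambda_N$ for all $i$, then $\diag(\lambda_1,\dots,\lambda_N)\in H$.
\end{lem}

\begin{proof}
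Choose $\tau$ with $\tau^d=\lambda_1\cdots\lambda_N$. Then $\lambda_i\tau^{-w_i}\in\mu_{a_i}$. The map $\mu_d\to\prod\mu_{a_i}$, $\eta\mapsto(\eta^{w_i})_i$, is an isomorphism because the $a_i$ are pairwise coprime. So after multiplying $\tau$ by an element of $\mu_d$, we have $\lambda_i=\tau^{w_i}$ for all $i$. Then $\tau^d=\tau^{\sum w_i}$, that is, $\tau^p=1$.
\end{proof}

\begin{prop}\label{maximal}
Every finite subgroup $\Gamma\subset\Aut(\hoh_X)$ which contains $H$ is equal to $H$.
\end{prop}

\begin{proof}
We first linearize $\Gamma$ by Cartan's averaging argument. Let $\fm_X$ be the maximal ideal of $\hoh_X$, and choose a $\Gamma$-equivariant linear section of $\fm_X\to\fm_X/\fm_X^2$. Sending $y_i$ to the lift of the class of $x_i$ defines a $\Gamma$-equivariant surjection
\[
\CC[[y_1,\dots,y_N]]\longrightarrow\hoh_X .
\]
Here $\Gamma$ acts linearly on the $y_i$, and $H$ acts on them by the same diagonal matrices as on the $x_i$. Lift $x_i$ to a power series $\phi_i(y)$. By projecting to an eigenspace of $H$, we may assume that $\phi_i$ has the character $\zeta\mapsto\zeta^{w_i}$. We have $\phi_i=y_i+(\text{higher order terms})$, and the kernel of the surjection is generated by $F=f(\phi_1,\dots,\phi_N)$. Since all $a_i>N$, the form of lowest degree of $F$ is $y_1\cdots y_N$.

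We claim that the restriction of $F$ to the $i$th coordinate axis is
\begin{equation}\label{axis}
y_i^{a_i}+(\text{higher order terms}).
\end{equation}
Suppose that $y_i^k$ occurs in $\phi_j$, where $j\ne i$. Then $kw_i\equiv w_j\pmod p$. Multiplying by $a_ia_j$ and cancelling $d$, we find that $p$ divides $ka_j-a_i$. This integer is non-zero because $a_j\nmid a_i$. If $k\le a_i$, its absolute value is less than $a_ia_j\le d/2<p$, which is impossible. So for all $j\neq i$ the series $\phi_j$ vanishes to order greater than $a_i$ along the $i$th axis. This proves \eqref{axis}.

Now let $\gamma\in\Gamma$. Then $\gamma F=uF$ for a unit $u$, and we put $c=u(0)$. Comparing forms of lowest degree gives $\gamma(y_1\cdots y_N)=c\,y_1\cdots y_N$. By unique factorization, the linear map $\gamma$ permutes the $y_i$ up to scalars, and so it permutes the coordinate axes. It preserves the order of $F$ along an axis, and these orders are distinct by \eqref{axis}. Hence $\gamma$ is diagonal, say $\gamma y_i=\lambda_iy_i$. We have $\lambda_1\cdots\lambda_N=c$, and \eqref{axis} gives $\lambda_i^{a_i}=c$. By Lemma \ref{diagonal}, $\gamma\in H$.
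\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}
Let $Y$ be the singularity associated to $(f,H)$. It is Gorenstein and rigid by Proposition \ref{quotient} and Lemma \ref{cusprigid}. The exponent vectors of $f$ are affinely independent because $\sum1/a_i\ne1$. Moreover $a(v)\ge0$ for all $v\in\RR_{\ge0}^N$, because $x_1\cdots x_N$ is a monomial of $f$. So $Y$ is log canonical by Lemma \ref{discrepancy}.

Let $\alpha$ be an automorphism of $\hoh_Y$ of finite order. By Lemma \ref{lift}, the lifts of the powers of $\alpha$ form a finite subgroup of $\Aut(\hoh_X)$ containing $H$. By Proposition \ref{maximal} this subgroup is $H$, so $\alpha$ is the identity. This proves (iii).

Suppose that a reductive group acts on $Y$. The kernel of the action is closed, and by (iii) it contains all elements of finite order. It therefore contains every torus, and hence the identity component. So the image of the group is finite, and it is trivial by (iii).

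Finally, the local fundamental group of $Y$ has order $p>d/2$ by Lemma \ref{lift}. As the $a_i$ vary, we obtain infinitely many isomorphism classes.
\end{proof}

\section{Log terminal examples}

\subsection{Actions of the multiplicative group}

The argument in the next lemma goes back to Saito \cite{Sa} and to Scheja and Wiebe \cite{SW}.

\begin{lem}\label{notorus}
Let $(f,H)$ be admissible and suppose that $f\notin J(f)$. Then every $\GG_m$-action on the associated singularity $Y$ is trivial.
\end{lem}

\begin{proof}
A non-trivial action gives a derivation $\theta$ of $\hoh_Y$ which preserves the maximal ideal $\fm_Y$ and has an eigenvector with non-zero eigenvalue. The map of punctured spectra is \'etale and $\hoh_X$ is normal, so $\theta$ extends to a derivation of $\hoh_X$. The extension preserves $\fm_Y\hoh_X$, and hence also its radical $\fm_X$. It is not nilpotent on $\fm_X/\fm_X^2$. Otherwise it would be nilpotent on every $\hoh_X/\fm_X^k$, and could not have a non-zero eigenvalue.

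Lift it to a derivation $\xi$ of $P$. Then $\xi$ preserves $\fm$ and $(f)$. The Jordan decompositions of $\xi$ on the algebras $P/\fm^k$ are compatible, and their semisimple parts define a derivation $\xi_s$ of $P$ which again preserves $\fm$ and $(f)$. By semisimplicity, we can choose coordinates $z_1,\dots,z_N$ and a generator $F=uf$ of $(f)$ such that
\[
\xi_s=\sum_i\lambda_iz_i\frac{\partial}{\partial z_i},\qquad \xi_sF=cF ,
\]
where $c,\lambda_i\in\CC$ and the $\lambda_i$ are not all zero.

If $c\ne0$, then $\xi_sf=(c-\xi_su/u)f$ is a unit multiple of $f$. This contradicts $f\notin J(f)$. If $c=0$, then $\sum\lambda_iz_i\,\partial F/\partial z_i=0$. The partial derivatives of $F$ form a regular sequence, since the singularity is isolated. Hence $\lambda_iz_i\in J(F)\subset\fm^2$ for all $i$. So all the $\lambda_i$ vanish, which is again a contradiction.
\end{proof}

\begin{prop}\label{criterion}
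Let $f_0$ be a polynomial with an isolated singularity which is homogeneous of degree $1$ for positive rational weights $r_1,\dots,r_N$. Let $\mathcal B$ be a monomial basis of $P/J(f_0)$, and let $\sigma\in\mathcal B$ have weighted degree $s>1$. Put $f=f_0+\sigma$. Then $f$ has an isolated singularity at $0$.

Suppose in addition that $(f,H)$ is admissible and that $\sigma$ is the only element of $\mathcal B$ of character $\chi$. Then the associated singularity is rigid and has no non-trivial $\GG_m$-action.
\end{prop}

\begin{proof}
For the filtration by weighted degree, the initial forms of the partial derivatives of $f$ are the partial derivatives of $f_0$. These form a regular sequence, so the associated graded ring of $P/J(f)$ is $P/J(f_0)$. Thus $f$ has an isolated singularity and $\mathcal B$ is a basis of $P/J(f)$. This is the standard property of semi-quasi-homogeneous functions \cite[\S12]{AGV}. Next,
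\[
f-\sum_i r_ix_i\frac{\partial f}{\partial x_i}=(1-s)\sigma .
\]
So the class of $f$ in $P/J(f)$ is non-zero, and under the additional hypotheses it spans $(P/J(f))_\chi=\CC\sigma$. Now apply Proposition \ref{quotient} and Lemma \ref{notorus}.
\end{proof}

\subsection{The Klein cubic}

Let $L\ge3$ be odd. We use the cubic and the monomial
\[
K=x_1^2x_2+x_2^2x_3+\dots+x_L^2x_1,\qquad \pi=x_1\cdots x_L .
\]
Put $q=(2^L+1)/3$, which is an odd integer, and let $\epsilon$ be a primitive root of unity of order $3q$. Since $(-2)^L\equiv1\pmod{3q}$, the matrix
\[
\gamma=\diag\bigl(\epsilon,\epsilon^{-2},\epsilon^{4},\dots,\epsilon^{(-2)^{L-1}}\bigr)
\]
fixes every monomial of $K$. Put $\delta=\gamma^3$. All eigenvalues of $\gamma$ have order $3q$, and all eigenvalues of $\delta$ have order $q$.

Part (i) of the next lemma is a special case of the known basis for loop polynomials \cite{Kr}. We include a short proof.

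\begin{lem}\label{klein}
\leavevmode
\begin{enumerate}[\upshape (i)]
\item The squarefree monomials form a basis of $\CC[x_1,\dots,x_L]/J(K)$. In particular, $K$ has an isolated singularity.
\item The only squarefree monomials fixed by $\delta$ are $1$ and $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\partial K/\partial x_i=x_{i-1}^2+2x_ix_{i+1}$, with indices modulo $L$. Modulo $2$, these generate the ideal $(x_1^2,\dots,x_L^2)$. By Nakayama's lemma, applied in each degree, the squarefree monomials span the Jacobian ring over $\ZZ_{(2)}$, and hence over $\CC$. The Jacobian ring is therefore a complete intersection of $L$ quadrics, so it has dimension $2^L$. This proves (i).

For $e\in\{0,1\}^L$ put $\nu(e)=\sum e_i(-2)^{i-1}$. The monomial $x^e$ is fixed by $\delta$ if and only if $q\mid\nu(e)$. The function $\nu$ is injective, as one sees by considering the first index at which two vectors differ. Its minimum is $1-q$ and its maximum is $2q-1$. The only multiples of $q$ in this range are $0=\nu(0,\dots,0)$ and $q=\nu(1,\dots,1)$.
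\end{proof}

If $y$ is a further variable and $b\ge3$, it follows that the monomials
\begin{equation}\label{basis}
x^ey^k,\qquad e\in\{0,1\}^L,\quad 0\le k\le b-2,
\end{equation}
form a basis of the Jacobian ring of $K+y^b$. We give the $x_i$ weight $1/3$ and $y$ weight $1/b$.

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}
For each $n$ we give $f_0$, $\sigma$ and $H$ which satisfy the hypotheses of Proposition \ref{criterion}.

\smallskip
\emph{Case 1: $n\ge4$ is even.} Take $L=n+1$ and
\[
f_0=K,\qquad \sigma=\pi,\qquad H=\langle\delta\rangle\times\{\pm1\}.
\]
The weighted degree of $\sigma$ is $L/3>1$. Since $q$ is odd, $H$ acts freely on $\CC^N\smallsetminus\{0\}$. Both $K$ and $\pi$ are fixed by $\delta$ and have odd degree. They therefore have the same character, namely $\chi=\det$, and $\chi(-1)=-1$. By Lemma \ref{klein}(ii), the only squarefree monomial of character $\chi$ is $\pi$.

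\smallskip
\emph{Case 2: $n\ge5$ is odd.} Take $L=n$ and choose a prime $p>3q$. Let $b$ be the integer with
\[
0<b<p,\qquad (L-3)b+3\equiv0\pmod p .
\]
Then $b\ge3$, since $p>2L$. Put
\[
f_0=K+y^b,\qquad \sigma=\pi y,\qquad H=\langle\delta\rangle\times\mu_p .
\]
Here $\delta$ fixes $y$, and $\eta\in\mu_p$ multiplies each $x_i$ by $\eta^b$ and $y$ by $\eta^3$. The monomial $\sigma$ belongs to \eqref{basis} and has weighted degree greater than $1$. Since $Lb+3\equiv3b\pmod p$, every monomial of $f=f_0+\sigma$ is fixed by $\delta$ and is multiplied by $\eta^{3b}$ under $\eta$. This common character $\chi$ is $\det$, because $\sigma$ is the product of all the variables.

If an element of $H$ has non-trivial component in $\mu_p$, then all its eigenvalues have order divisible by $p$. A non-trivial power of $\delta$ fixes only the $y$-axis, which meets $X$ only at $0$. So $(f,H)$ is admissible.

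By Lemma \ref{klein}(ii), a monomial \eqref{basis} of character $\chi$ has the form $y^k$ or $\pi y^k$. In the first case $k\equiv b\pmod p$, which is impossible because $0\le k<b<p$. In the second case $k\equiv1\pmod p$, so the monomial is $\sigma$.

\smallskip
\emph{Case 3: $n=3$.} Take $L=3$, so that $\epsilon$ has order $9$, and $b=9$. Put
\[
f_0=K+y^9,\qquad \sigma=\pi y^7,\qquad
H=\bigl\langle\diag(\epsilon,\epsilon^{-2},\epsilon^4,\epsilon^6)\bigr\rangle\times\mu_7 ,
\]
where $\eta\in\mu_7$ acts by $\diag(\eta^3,\eta^3,\eta^3,\eta)$. The monomial $\sigma$ belongs to \eqref{basis} and has weighted degree $16/9$. Every monomial of $f=f_0+\sigma$ is fixed by the first factor of $H$ and is multiplied by $\eta^2$ under $\eta$. As in Case 2, the fixed space of a non-trivial element of $H$ is contained in the $y$-axis, so $(f,H)$ is admissible.

The first factor of $H$ contains $\delta$, acting trivially on $y$. Hence a monomial \eqref{basis} of character $\chi$ again has the form $y^k$ or $\pi y^k$, now with $0\le k\le7$. For $y^k$, the conditions are $k\equiv0\pmod3$ and $k\equiv2\pmod7$, and there is no solution in this range. For $\pi y^k$, they are $k\equiv1\pmod3$ and $k\equiv0\pmod7$, so the monomial is $\sigma$.

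\smallskip
By Proposition \ref{criterion}, in each case $Y$ is rigid and has no non-trivial $\GG_m$-action. It remains to bound the discrepancies.

The $N$ exponent vectors of $f_0$ are linearly independent and lie in the affine hyperplane of weighted degree $1$. That of $\sigma$ does not lie in this hyperplane. So the exponent vectors of $f$ are affinely independent. Let $v\in\RR_{\ge0}^N$. Adding the $L$ inequalities $2v_i+v_{i+1}\ge v(f)$, with indices modulo $L$, gives
\[
v_1+\dots+v_L\ge\tfrac L3\,v(f).
\]
In Cases 2 and 3 we also have $v_N\ge v(f)/b$. Therefore
\begin{equation}\label{bound}
a(v)\ge(W-1)\,v(f),
\end{equation}
where $W=L/3$ in Case 1 and $W=L/3+1/b$ in Cases 2 and 3. In all cases $W>1$. So $a\ge0$ on $\RR_{\ge0}^N$ and $a>0$ on $\RR_{>0}^N$, and Lemma \ref{discrepancy} gives (i).

In Cases 1 and 2 we have $\chi=\det$, so $Y$ is Gorenstein by Proposition \ref{quotient}. Its log discrepancies are then positive integers, which gives (ii).

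In Case 1 we have $\chi^2=1$, so the square of each monomial of $f$ is $H$-invariant. Hence $v(f)\in\frac12\ZZ_{>0}$ for all $v\in\Lambda\cap\RR_{>0}^N$. For such $v$, the bound \eqref{bound} gives $a(v)\ge(L-3)/6$. This is greater than $1$ when $L\ge11$, that is, when $n\ge10$. Lemma \ref{discrepancy} now gives (iii).
\end{proof}

\end{document}
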